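\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\IM}{\mathcal{I}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bgamma}{{\boldsymbol\gamma}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\KF}{\widehat{K}}

\title{A short proof of the infimax theorem}
\author{Claude}
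\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37E45, 68R15}

\begin{document}

\begin{abstract}
A sequence over $k$ ordered letters is maximal if none of its tails
exceeds it lexicographically. Boyland, de Carvalho and Hall showed that
the infimum of the maximal sequences with given letter frequencies is
generated by substitutions read off from a continued fraction
algorithm. We give a short proof, by assigning weights to the letters
in such a way that a smaller maximal sequence would have the wrong
average weight. The proof uses no periodic approximation and no
semi-continuity. We also give short proofs of their criterion for the
infimum to be attained, and of their growth conditions under which the
criterion holds or fails.
\end{abstract}

\maketitle

\section{Introduction}

Many symbolic dynamical systems are cut out by a single inequality. In
a beta-shift~\cite{Parry}, for instance, a sequence is admissible when
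all of its tails are lexicographically at most some fixed sequence. To
find out which letter frequencies occur in such a system, one needs to
know how small the tails of a sequence with given frequencies can be
kept.

Call a sequence in the letters $1,\ldots,k$ \emph{maximal} if no tail
exceeds it, and let $\cM(\bal)$ be the set of maximal sequences with
frequency vector~$\bal$. Its infimum $\IM(\bal)$ is the
\emph{$\bal$-infimax} sequence, called a \emph{minimax} when it belongs
to $\cM(\bal)$. Boyland, de Carvalho and Hall~\cite{lex} proved the
following three results, which we state informally for now. The first
is the infimax theorem of the title.

\medskip
\noindent\textsc{Theorem~\ref{thm:infimax}. (The infimax)}\,
\emph{$\IM(\bal)$ is obtained by composing substitutions, one for each
entry in the itinerary of $\bal$ under a continued fraction map.}

\medskip
\noindent\textsc{Theorem~\ref{thm:minimax}. (Attainment)}\,
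\emph{The vectors which share the itinerary of $\bal$ form a simplex,
and $\IM(\bal)$ is a minimax exactly when this simplex is a point.}

\medskip
\noindent\textsc{Theorem~\ref{thm:growth}. (Growth conditions)}\,
\emph{The simplex is a point for positive itineraries of at most
quadratic growth, and has dimension $k-2$ for very rapidly growing ones.}

\medskip

These results underlie the description of digit frequency sets of
beta-expansions in~\cite{beta}, and through it the description of a
family of rotation sets of torus homeomorphisms in~\cite{torus}. The
only proof of Theorem~\ref{thm:infimax} that we know of is the original
one. It first solves the corresponding problem for finite words, by an
exchange argument. The lower bound for sequences is then deduced from
periodic approximation, the lower semi-continuity of the itinerary, and
the continuity and monotonicity of the map from itineraries to
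sequences. The matching upper bound comes from an infinite
concatenation of solutions for nearby rational vectors.

None of these steps is needed here. If a maximal sequence starts below
a word~$W$, then it can be cut into pieces, each of which follows $W$
for a while and ends with a letter which is too small. To rule this
out, it is enough to weight the letters so that every such piece has
weight at most zero, while the average weight given by $\bal$ is
positive. The main observation (Lemma~\ref{lem:transport}) is that a
weighting of this kind can be carried through each substitution. For
the upper bound we simply apply the substitutions to a maximal sequence
with the renormalized frequencies. The same pieces also give the harder
implication of Theorem~\ref{thm:minimax} in one estimate, where
\cite{lex} uses a case analysis and an induction on~$k$.

Section~\ref{sec:defs} fixes notation and states the results precisely,
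and Section~\ref{sec:prelim} collects some elementary facts. Weights
are introduced in Section~\ref{sec:weights}, and
Theorem~\ref{thm:infimax} is proved in Section~\ref{sec:infimax}. The
other two theorems are treated in Section~\ref{sec:minimax}. No result
of~\cite{lex} is assumed.

\section{Definitions, notation, and statement of results}
\label{sec:defs}

Fix $k\ge2$, let $\cA=\{1,\ldots,k\}$ and $\N=\{0,1,\ldots\}$, and give
$\Sigma=\cA^\N$ the lexicographic order and the product topology. Words
of equal length are also compared lexicographically. The \emph{tails}
of $w\in\Sigma$ are the sequences $\sigma^j(w)=w_jw_{j+1}\ldots$ for
$j\ge0$, and $w^{(j)}$ is its prefix of length~$j$. The sequence $w$ is
\emph{maximal} if $\sigma^j(w)\le w$ for every~$j$. This is a closed
condition.

For a word $W$, let $|W|$ be its length and let $[W]\in\N^k$ count the
occurrences of each letter. If $W$ is non-empty, put
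$\brho(W)=[W]/|W|$ and $\overline W=WWW\ldots$. We use the $\ell^1$
norm on $\R^k$, denote the standard basis by $\be_1,\ldots,\be_k$, and
read inequalities between vectors coordinatewise. Set
\[
\oD=\{\bal\in\R^k:\bal\ge0,\ \|\bal\|=1\},\qquad
\Delta=\{\bal\in\oD:\alpha_k>0\}.
\]
For $\bal\in\Delta$, let $\cR(\bal)$ consist of the sequences $w$ with
$\brho(w^{(j)})\to\bal$, let $\cM(\bal)$ consist of the maximal
sequences in $\cR(\bal)$, and let $\IM(\bal)=\inf\cM(\bal)$.

For $n\in\N$, the substitution $\Lambda_n$ acts on words and sequences
by replacing each letter with a \emph{block}:
\[
i\mapsto i+1\quad(1\le i\le k-2),\qquad
k-1\mapsto k\,1^{n+1},\qquad k\mapsto k\,1^n.
\]
Thus the block $\Lambda_n(b)$ starts with the letter $\min(b+1,k)\ge2$,
and any further letters in it are~$1$s. The linear map
\begin{equation}\label{eq:K}
\KF_n(\bx)=\bigl(x_2,\ldots,x_{k-1},\ x_1-nx_k,\ (n+1)x_k-x_1\bigr)
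\end{equation}
undoes the effect of $\Lambda_n$ on letter counts, as one checks on
single letters:
\begin{equation}\label{eq:ab}
\KF_n[\Lambda_n(W)]=[W].
\end{equation}
In particular $\KF_n^{-1}$ is a non-negative integer matrix, and
$\det\KF_n=\pm1$.

If $\bal\in\Delta$ and $n=\lfloor\alpha_1/\alpha_k\rfloor$, then
$\KF_n(\bal)$ is non-negative with positive last coordinate. Dividing
it by its norm defines the continued fraction map
$K\colon\Delta\to\Delta$. The \emph{itinerary} of $\bal$ is the
sequence $\Phi(\bal)\in\N^\N$ with entries
$\lfloor K^r(\bal)_1/K^r(\bal)_k\rfloor$, $r\ge0$.

When a sequence $\bn\in\N^\N$ is understood, we write
\[
\Gamma_r=\Lambda_{n_0}\circ\cdots\circ\Lambda_{n_{r-1}},\qquad
Z_r=\Gamma_r(k),\qquad
\bx^r=\KF_{n_{r-1}}\circ\cdots\circ\KF_{n_0}(\bx),
\]
with $\Gamma_0$ the identity and $\bx^0=\bx$. If $\bn=\Phi(\bal)$, then
$\bal^r$ is a positive multiple of $K^r(\bal)$. Since
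$Z_{r+1}=Z_r\,\Gamma_r(1)^{n_r}$, each $Z_r$ is a prefix of the next.
These words are eventually constant if $\bn$ is eventually zero, and
otherwise $|Z_r|\to\infty$. In both cases the limit
\[
S(\bn)=\lim_{r\to\infty}\overline{Z_r}
\]
exists, and every $Z_r$ is a prefix of it. We can now state the three
theorems of~\cite{lex}.

\medskip
\noindent\textsc{Theorem~\ref{thm:infimax}.}\,
\emph{$\IM(\bal)=S(\Phi(\bal))$ for every $\bal\in\Delta$.}

\medskip
\noindent\textsc{Theorem~\ref{thm:minimax}.}\,
\emph{For every $\bal\in\Delta$, the set $F=\Phi^{-1}(\Phi(\bal))$ is a
simplex of dimension at most $k-2$, and $\IM(\bal)\in\cM(\bal)$ if and
only if $F=\{\bal\}$.}

\medskip
\noindent\textsc{Theorem~\ref{thm:growth}.}\,
\emph{Write $\bn=\Phi(\bal)$. If $0<n_r\le Cr^2$ for some $C$ and all
large~$r$, then $F=\{\bal\}$. If
$n_r\ge2^{r+2}\prod_{i<r}(n_i+2)$ for all $r\ge1$, then $\dim F=k-2$.}

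\medskip

The substitutions $\Lambda_n$ had arisen earlier in the renormalization
of interval translation maps, in work of Bruin and
Troubetzkoy~\cite{BT} and Bruin~\cite{Bruin}. For $k=3$ and positive
itineraries, Boyland and Severa~\cite{BS} recover these maps by
projecting letter counts to a line, and show that the lexicographic
order then corresponds to the reversed order of the line. Their
projection is the closest relative that we know of the weights used
below, although it serves there to study $S(\bn)$ rather than to prove
that it is extremal.

\section{Preliminaries}
\label{sec:prelim}

\begin{defn}
A word $Pa$, where $a$ is a letter and $P$ may be empty,
\emph{undercuts} a word or sequence $W$ if $Pb$ is a prefix of $W$ for
some letter $b>a$.
\end{defn}

Thus $v<w$ in $\Sigma$ exactly when a prefix of $v$ undercuts~$w$. The
first lemma is a slightly more precise form of the monotonicity
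observed in \cite[Lemma~2]{lex}.

\begin{lemma}\label{lem:subst}\mbox{}
\begin{enumerate}[a)]
\item If $U$ undercuts $w\in\Sigma$, then $\Lambda_n(U)$ undercuts
$\Lambda_n(w)$. Hence $\Lambda_n$ is increasing on~$\Sigma$.
\item If $\bal\in\Delta$ and $n=\lfloor\alpha_1/\alpha_k\rfloor$, then
$\Lambda_n$ maps $\cM(K(\bal))$ into $\cM(\bal)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $U=Pa$, where $Pb$ is a prefix of $w$ and $b>a$. If $a\le k-2$,
then $\Lambda_n(a)=a+1$ is less than the first letter of
$\Lambda_n(b)$. Otherwise $a=k-1$, $b=k$ and
$\Lambda_n(U)=\Lambda_n(Pb)\,1$, whereas in $\Lambda_n(w)$ the letter
after $\Lambda_n(Pb)$ starts a block and so exceeds~$1$.

b) Let $w\in\cM(K(\bal))$. A tail of $\Lambda_n(w)$ either starts
with~$1$ or is the image of a tail of~$w$, and in both cases it is at
most $\Lambda_n(w)$. By~\eqref{eq:ab}, $[\Lambda_n(w^{(j)})]/j$ tends
to $\KF_n^{-1}(K(\bal))$, a positive multiple of~$\bal$. Since blocks
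have bounded length, $\Lambda_n(w)\in\cR(\bal)$.
\end{proof}

The next lemma spells out the reason given in~\cite{lex} that
$\cM(\bal)$ is non-empty.

\begin{lemma}\label{lem:nonempty}
For all $\bal\in\Delta$ and $m\ge1$, some element of $\cM(\bal)$ starts
with~$k^m$.
\end{lemma}

\begin{proof}
If $\bal=\be_k$, take $\overline k$. Otherwise choose an integer $N$
with $N\alpha_i\ge1$ for some $i<k$. Let $B_j$ be the non-decreasing
word with $\lfloor(j+1)N\alpha_i\rfloor-\lfloor jN\alpha_i\rfloor$
copies of each letter~$i$. These counts are at most $N$ and they
telescope, so $w=k^{N+m}B_0B_1\ldots$ lies in $\cR(\bal)$. Each $B_j$
starts with a letter less than~$k$, so no proper tail of $w$ starts
with $k^{N+m}$. Hence $w$ is maximal.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\bn=\Phi(\bal)$. If $n_j=0$ for all $j\ge r$, then $\bal^r$ is a
multiple of~$\be_k$.
\end{lemma}

\begin{proof}
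By~\eqref{eq:K}, $\KF_0^{\,k-1}$ fixes the first $k-1$ coordinates and
subtracts their sum from the last. The last coordinate of $\bal^r$
stays positive however often this is done, so the sum is zero.
\end{proof}

\section{Separating weights}
\label{sec:weights}

A \emph{weight} is a linear map $f\colon\R^k\to\R$. For a word $U$ we
abbreviate $f([U])$ to $f(U)$. This is the sum of the weights $f(i)$ of
the letters of~$U$.

\begin{defn}
A weight $f$ \emph{separates} a vector $\bx\ge0$ from a non-empty word
$W$ if $f(\bx)>0$, while $f(U)\le0$ for every $U$ which undercuts~$W$.
\end{defn}

The factorization in the next proof is the standard one which presents
a beta-shift as a coded system (see~\cite{Blanchard}).

\begin{lemma}\label{lem:bound}
Suppose that $f$ separates $\bal\in\Delta$ from $W$. Then every
$w\in\cR(\bal)$ has a tail whose prefix of length $|W|$ is at
least~$W$.
\end{lemma}

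\begin{proof}
If not, every tail of $w$ starts with a word which undercuts~$W$.
Removing such words one after another, we express $w$ as a
concatenation of non-empty words of length at most $|W|$ and weight at
most~$0$. So $f(w^{(j)})$ is bounded above, and
$f(\bal)=\lim f(w^{(j)})/j\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $W$ be a word starting with $k$. If $g$ separates $\KF_n(\bx)\ge0$
from~$W$, then $f=g\circ\KF_n$ separates $\bx$ from $\Lambda_n(W)$.
\end{lemma}

\begin{proof}
Certainly $\bx\ge0$ and $f(\bx)>0$. Each letter $i<k$ undercuts $W$, so
$g(i)\le0$. As $g$ is positive on a non-negative vector, it follows
that $g(k)>0$. By \eqref{eq:ab} and~\eqref{eq:K},
\[
f(\Lambda_n(V))=g(V)\ \text{ for every word }V,\qquad
f(1)=g(k-1)-g(k)<0.
\]

Let $U$ undercut $\Lambda_n(W)$, and let $a$ be its last letter. The
letter of $\Lambda_n(W)$ in that position exceeds~$a$, so it is not $1$
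and must start a block. Therefore $U=\Lambda_n(P)\,a$, where $Pb$ is a
prefix of $W$ and $a<\min(b+1,k)$.

If $a\ge2$, then $U=\Lambda_n(V)$, where $V=P\,(a-1)$ undercuts~$W$. So
$f(U)=g(V)\le0$.

If $a=1$ and $P$ is empty, then $f(U)=f(1)<0$.

If $a=1$ and $P$ is non-empty, then $P$ contains a~$k$. Write $P=QkR$
with no $k$ in~$R$. Then
\[
f(U)=g(P)+g(k-1)-g(k)=g\bigl(Q\,(k-1)\bigr)+g(R)\le0,
\]
because $Q\,(k-1)$ undercuts $W$, and so does each letter of~$R$.
\end{proof}

\begin{example}
Let $k=3$, and suppose that the itinerary of $\bal$ starts $1,1,1$. The
weight with letter values $(0,0,1)$ separates $\bal^3$ from the
word~$3$. Lemma~\ref{lem:transport} gives in turn the weights
$(-1,0,2)$, $(-2,-1,4)$ and $(-5,-2,9)$, for the words $31$, $312$ and
$312311$. The last weight is positive on~$\bal$. The words which
undercut $312311$ are $1$, $2$, $311$, $3121$ and $3122$, and their
weights are $-5$, $-2$, $-1$, $-3$ and~$0$. So no element of
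$\cM(\bal)$ starts below $312311$.
\end{example}

\section{Proof of Theorem~\ref{thm:infimax}: $\IM(\bal)=S(\Phi(\bal))$}
\label{sec:infimax}

\begin{theorem}\label{thm:infimax}
$\IM(\bal)=S(\Phi(\bal))$ for every $\bal\in\Delta$.
\end{theorem}

\begin{proof}
Put $\bn=\Phi(\bal)$ and $s=S(\bn)$. For $m\ge1$, the weight
\[
g_m(\bx)=x_k-(m-1)(x_1+\cdots+x_{k-1})
\]
is at most $0$ on the words which undercut $k^m$, since these are the
words $k^ja$ with $j<m$ and $a<k$.

There are arbitrarily long prefixes of $s$ of the form
$W=\Gamma_r(k^m)$ with $g_m(\bal^r)>0$. Indeed, if $|Z_r|\to\infty$ we
take $m=1$ and $r$ large. Otherwise we fix $r$ as in
Lemma~\ref{lem:zero}; then $s=\overline{Z_r}$, and every $m$ will do.

Take such a prefix $W$. Since $g_m$ separates $\bal^r$ from $k^m$, and
each $\Lambda_n$ preserves the property of starting with~$k$, we can
apply Lemma~\ref{lem:transport} $r$ times to obtain a weight separating
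$\bal$ from~$W$. By Lemma~\ref{lem:bound} and maximality, every
$w\in\cM(\bal)$ satisfies $w^{(|W|)}\ge W$. As $W$ is arbitrarily long,
$s$ is a lower bound for $\cM(\bal)$.

By Lemma~\ref{lem:nonempty}, some $u\in\cM(K^r(\bal))$ starts
with~$k^m$. Then $\Gamma_r(u)$ starts with~$W$, and it lies in
$\cM(\bal)$ by Lemma~\ref{lem:subst}~b). So $s$ is a limit of elements
of $\cM(\bal)$, and is therefore the greatest lower bound.
\end{proof}

\begin{remark}
Without maximality, the same argument gives
$\sup_j\sigma^j(w)\ge\IM(\bal)$ for all $w\in\cR(\bal)$. Moreover, the
proof of Lemma~\ref{lem:bound} only needs $\brho(w^{(j)})\to\bal$ along
a subsequence. This recovers the two extensions of the lower bound
given in~\cite{lex}.
\end{remark}

\section{Minimax sequences}
\label{sec:minimax}

Throughout this section we fix $\bal\in\Delta$ and write
$\bn=\Phi(\bal)$, $s=S(\bn)$, $F=\Phi^{-1}(\bn)$ and $d=k-1$. For every
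$\bbeta\in\R^k$ and $r\ge0$,
\begin{equation}\label{eq:two}
\bbeta=\sum_{i=1}^k\beta_i^r\,[\Gamma_r(i)]
\qquad\text{and}\qquad
\beta_k^r=\sum_{i=1}^k\beta_i^{r+d}.
\end{equation}
The first identity follows from~\eqref{eq:ab}. The second holds
because, for $1\le j\le d$, the last $j$ coordinates of $\bx$ have the
same sum as the last $j+1$ coordinates of $\KF_n(\bx)$.

As in~\cite{lex}, we describe $F$ using the sets
\[
A_r=\Bigl\{\bbeta\in\R^k:\ \sum_i\beta_i=1,\ \bbeta^r\ge0\Bigr\}.
\]
By~\eqref{eq:two}, $A_r$ is the simplex with vertices
$\brho(\Gamma_r(i))$, $1\le i\le k$. These simplices are nested, since
the matrices $\KF_n^{-1}$ are non-negative, and they contain~$F$.
Conversely, let $\bbeta$ lie in all of them. Then every $\bbeta^r$ is
non-negative and non-zero, so every $\beta_k^r$ is positive
by~\eqref{eq:two}. The inequalities $\beta_{k-1}^{r+1}\ge0$ and
$\beta_k^{r+1}>0$ say that $n_r=\lfloor\beta_1^r/\beta_k^r\rfloor$.
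Hence
\[
F=\bigcap_{r\ge0}A_r.
\]

\begin{theorem}\label{thm:minimax}\mbox{}
\begin{enumerate}[a)]
\item $F$ is a simplex of dimension at most $k-2$.
\item $\IM(\bal)\in\cM(\bal)$ if and only if $F=\{\bal\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n_j=0$ for all $j\ge r$, then Lemma~\ref{lem:zero} and
\eqref{eq:two} give $F=\{\brho(Z_r)\}$, while $s=\overline{Z_r}$, and
both statements hold. So assume that $|Z_r|\to\infty$. For
$\bbeta\in F$, \eqref{eq:two} gives
$\sum_i\beta_i^r\,|\Gamma_r(i)|=1$, and hence
\begin{equation}\label{eq:small}
\|\bbeta^{r+d}\|=\beta_k^r\le1/|Z_r|\longrightarrow0.
\end{equation}

a) That a nested intersection of simplices is a simplex is a theorem of
Borovikov~\cite{Borovikov}; we include a proof for our case. Along a
subsequence, the vertices of $A_r$ converge to points
$\bv_1,\ldots,\bv_k\in F$, and the barycentric coordinates of $A_r$,
restricted to~$F$, converge to an affine map $\lambda\colon F\to\oD$
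with $\bbeta=\sum_i\lambda(\bbeta)_i\bv_i$. If $\bbeta$ is an extreme
point of~$F$, then $\lambda(\bbeta)$ is supported on
$\{i:\bv_i=\bbeta\}$. Distinct extreme points thus have images with
disjoint supports. So the extreme points are affinely independent, and
the compact convex set $F$ is a simplex.

The maps $\KF_n$ preserve determinants up to sign, so
by~\eqref{eq:small} any $k$ vectors in $F$ have determinant zero. As
$F\subset\oD$, this gives $\dim F\le k-2$.

b) The sequence $\IM(\bal)=s$ is a limit of maximal sequences, so it is
maximal, and the question is whether it lies in $\cR(\bal)$. For each
$r$ we have $s=\Gamma_r(u)$, where $u=S(n_rn_{r+1}\ldots)$. Thus $s$ is
a concatenation of the $k$ words $\Gamma_r(i)$, and every accumulation
point of $\brho(s^{(j)})$ lies in~$A_r$. Since $r$ is arbitrary,
$F=\{\bal\}$ implies $s\in\cR(\bal)$.

For the converse, note that $u$ starts with $k$ and so is undercut by
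every other letter. By Lemma~\ref{lem:subst}~a), each word
$\Gamma_r(i)$ therefore agrees with a prefix of $s$ except perhaps in
its last letter. Suppose that $\brho(s^{(j)})$ converges, to $\bgamma$
say. Then for every $\epsilon>0$ there is a constant $C$ such that
\[
\bigl\|\,[\Gamma_r(i)]-|\Gamma_r(i)|\,\bgamma\,\bigr\|
\le\epsilon\,|\Gamma_r(i)|+C\qquad\text{for all $r$ and $i$.}
\]
Given $\bbeta\in F$, multiply by $\beta_i^r$ and sum over~$i$. By
\eqref{eq:two} this gives
$\|\bbeta-\bgamma\|\le\epsilon+C\|\bbeta^r\|$. Let $r\to\infty$, using
\eqref{eq:small}, and then let $\epsilon\to0$. We find that
$\bbeta=\bgamma$, so $F$ is a single point.
\end{proof}

\begin{remark}
The finite problem, with which the proof in~\cite{lex} begins, is now a
corollary. Let $\bal$ be proportional to a vector $\bx\in\N^k$. The
$\bx^r$ are non-zero integer vectors, so \eqref{eq:small} fails and
$\bn$ is eventually zero. For large $r$ we then have $\bx^r=m\be_k$,
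$[Z_r^m]=\bx$ and $s=\overline{Z_r}$. By Theorem~\ref{thm:infimax},
$Z_r^m$ is the least word $W$ such that $[W]=\bx$ and $\overline W$ is
maximal.
\end{remark}

For the last theorem we keep the strategy of~\cite{lex}, which is to
bound cross-ratios in a) and to follow vertices in~b). In a), however,
the bound comes from~\eqref{eq:two} instead of from explicit matrix
products, and Birkhoff's contraction theorem~\cite{Birkhoff} is
replaced by the calculation on a line which underlies it.

\begin{theorem}\label{thm:growth}\mbox{}
\begin{enumerate}[a)]
\item If $0<n_r\le Cr^2$ for some $C$ and all large $r$, then
$F=\{\bal\}$.
\item If $n_r\ge2^{r+2}\prod_{i<r}(n_i+2)$ for all $r\ge1$, then
$\dim F=k-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $r$ be large, let $\bbeta\in A_{r+2d}$, and write
$t_j=\beta_k^j$. By~\eqref{eq:K} we have $\beta_i^j=\beta_1^{j+i-1}$
for $1\le i\le d$. For $j<r+2d$, the condition $\bbeta^{j+1}\ge0$ gives
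\[
n_jt_j\le\beta_1^j\le(n_j+1)t_j\qquad\text{and}\qquad t_{j+1}\le t_j.
\]
So, by~\eqref{eq:two},
\[
0<t_r=t_{r+d}+\sum_{j=r+d}^{r+2d-1}\beta_1^j\le N_r\,t_{r+d},
\qquad\text{where } N_r=k+\sum_{j=r+d}^{r+2d-1}n_j.
\]
Put $y_0=\beta_k^r=t_r$, and put $y_i=\beta_i^r/n_{r+i-1}$ for
$1\le i\le d$, so that $t_{r+i-1}\le y_i\le2t_{r+i-1}$. Then all the
$y_i$ are positive, and $1/2\le y_i/y_j\le2N_r$ for $0\le i<j\le d$.
Thus, as $\bbeta$ ranges over $A_{r+2d}$, the coordinates of $\bbeta^r$
are positive, and the ratio of any two of them varies by a factor of at
most~$4N_r$.

Suppose that $F$ contains two points at distance $\delta>0$. The line
through them meets each $A_r$ in a segment $I_r$ of length
$\ell_r\ge\delta$. Let $\bp$ and $\bq$ be the ends of $I_{r+2d}$, and
let $a$ and $b$ be their distances from the corresponding ends
of~$I_r$. Some coordinate $\beta_i^r$ vanishes at the first of these
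ends of $I_r$, and some coordinate $\beta_j^r$ at the second. Hence
$a,b>0$ and, by linearity,
\[
4N_r\ge\frac{q_i^r}{p_i^r}\cdot\frac{p_j^r}{q_j^r}
=\frac{a+\ell_{r+2d}}{a}\cdot\frac{b+\ell_{r+2d}}{b}
\ge\frac{\delta^2}{ab}.
\]
It follows that
$\ell_r-\ell_{r+2d}=a+b\ge2\sqrt{ab}\ge\delta/\sqrt{N_r}$. The left
side is summable over~$r$, but the right side is not, since
$N_r=O(r^2)$. This is a contradiction.

b) Put $X_r=\Gamma_r(1)$. Then $\Gamma_r(i)=X_{r+i-1}$ for
$1\le i\le d$, and so
\[
X_{r+d}=\Gamma_{r+1}(k-1)=Z_r\,X_r^{\,n_r+1}.
\]
For $r\ge1$ we have $|Z_r|\le\prod_{i<r}(n_i+2)\le2^{-r-2}n_r$.
Therefore $\brho(X_{r+d})$ is a convex combination of the points
$\brho(X_r)$ and $\brho(Z_r)$ of $A_1$, in which $\brho(X_r)$ has
coefficient at least $1-2^{-r-2}$.

For $1\le i\le d$, let $\bv_i\in F$ be an accumulation point of
$(\brho(X_{i+jd}))_{j\ge0}$. This sequence starts at the $i$th vertex
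of $A_1$, so the $i$th barycentric coordinate of $\bv_i$ in $A_1$ is at
least $\prod_{r\ge1}(1-2^{-r-2})\ge3/4$. The first $d$ barycentric
coordinates of $\bv_1,\ldots,\bv_d$ thus form a strictly diagonally
dominant matrix, which is invertible. So these $d$ points are affinely
independent and $\dim F\ge k-2$. Equality follows from
Theorem~\ref{thm:minimax}~a).
\end{proof}

\end{document}
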